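\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\et}{\textup{et}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}

\begin{document}

\title[Ch\^atelet surface bundles under field extensions]{Ch\^atelet surface bundles under field extensions: a short unconditional proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be a nontrivial extension of number fields. Hu and Liang constructed a Ch\^atelet surface bundle whose failure of the Hasse principle is explained by the Brauer--Manin obstruction over $K$, but not even by the \'etale Brauer--Manin obstruction over $L$. Their theorem rests on a hypothesis about a Tate--Shafarevich group.

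We give a short proof, based on one explicit pencil with a degenerate fiber, which does not need that hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A variety over a number field may have points in every completion and yet no rational point. The usual explanations are the Brauer--Manin obstruction and its \'etale refinement, see \cite{Sko01} or \cite{Poo17}. This note is about how their success depends on the ground field.

For Ch\^atelet surfaces, the Brauer--Manin obstruction suffices over every number field, by the work of J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer \cite{CTSSD87}. For families of such surfaces over a curve, B. Poonen \cite{Poo10} found that even the \'etale refinement may be insufficient.

Y. Liang \cite{Lia18} used these families to show that weak approximation with Brauer--Manin obstruction can be lost in a quadratic extension. H. Wu \cite{Wu20} proved the analogue for the Hasse principle when $[L:K]$ is odd or $L$ has a real place. In \cite{Wu21} he treated all extensions $L/K$, using certain surfaces instead. Apart from particular examples, these results assume a conjecture of M. Stoll \cite{Sto07}.

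G. Hu and Y. Liang \cite[Theorem 1.1]{HL21} then obtained the statement below, provided that $K$ has an elliptic curve of rank zero whose Tate--Shafarevich group has no nonzero divisible element. We give a simpler proof, in which this proviso plays no part.

\begin{thm}\label{main}
Let $L/K$ be a nontrivial extension of number fields. There is a smooth, projective, geometrically integral Ch\^atelet surface bundle $X\to C$ over a curve, defined over $K$, such that
\begin{itemize}
\item[-] over $K$ we have
$$\varnothing=X(K)=X(\A_K)^{\et,\Br}=X(\A_K)^{\Br}\subsetneq X(\A_K),$$
\item[-] over $L$ we have
$$\varnothing=X_L(L)\subsetneq X_L(\A_L)^{\et,\Br}\subset X_L(\A_L)^{\Br}\subset X_L(\A_L).$$
\end{itemize}
\end{thm}

Our $X$ is the pull-back of the pencil
$$y^2-az^2=b\bigl((x^2-c)^2+(u^2+u)(x^4-a)\bigr)$$
along a function $u=\lambda\psi$ on a hyperelliptic curve $C$. The argument differs from that of \cite{HL21} in three ways.
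\begin{itemize}
\item[-] The fiber at $u=0$ is singular, and it visibly violates the Hasse principle over $L$. One rational curve on it shows that the \'etale Brauer--Manin set is nonempty. We need neither a smooth Ch\^atelet surface violating the Hasse principle, with its Hilbert symbol calculations, nor a description of the Brauer group or the \'etale covers of $X$.
\item[-] Taking the constant $\lambda$ large at finitely many places disposes of all unwanted points of $C$ at once. This replaces the interpolation of fibers and the search for a smooth interpolating family.
\item[-] The obstruction over $K$ comes from one explicit quaternion algebra on $C$. This replaces the elliptic curve and the results of \cite{Sto07}.
\end{itemize}

Several ideas come from earlier work. Pulling a pencil back to a curve with finitely many rational points, and getting smoothness from disjoint branch loci, is Poonen's method \cite{Poo10}. Wu \cite{Wu20,Wu21} used pencils with two distinguished fibers and rescaled the map to $\P^1$ to separate branch loci; our fiber at infinity is a special case of one of his surfaces. The use of a singular fiber is due to Y. Harpaz and A. Skorobogatov \cite{HS14}. Colliot-Th\'el\`ene, A. P\'al and Skorobogatov \cite[\S 3.2]{CTPS16} applied it to threefolds, moving adelic points along rational curves, and Proposition \ref{key} is a variant of their argument. Confining local points by a pull-back, so as to create a Brauer--Manin obstruction, is a technique of \cite{CTP00}, \cite{BPP24} and \cite{BRS24}.

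In \S\ref{prelim} we list the standard results that we use and examine the two distinguished fibers. The theorem is proved in \S\ref{proofsection}, and \S\ref{further} contains two comments on the proof.

\section{Preliminaries}\label{prelim}

\subsection{Notation and standard results}
All fields have characteristic $0$. Let $Y$ be a proper variety over a number field $k$, possibly singular or reducible. Then $Y(\A_k)=\prod_vY(k_v)$, and $Y(\A_k)^{\Br}$ is the subset orthogonal to $\Br(Y)=H^2_{\et}(Y,\mathbb{G}_m)$. An adelic point lies in $Y(\A_k)^{\et,\Br}$ if, for every torsor $Y'\to Y$ under a finite $k$-group scheme $G$, it lifts to $Y'^{\tau}(\A_k)^{\Br}$ for some twist $Y'^{\tau}$ with $[\tau]\in H^1(k,G)$. One has $Y(k)\subset Y(\A_k)^{\et,\Br}\subset Y(\A_k)^{\Br}$.

Besides weak approximation in number fields, we use the following.
\begin{enumerate}
\item[(F1)] Over a number field $k$, the local invariants of a class in $\Br(k)$ add up to $0$. Every finite set of non-complex places of even cardinality is the ramification set of a quaternion algebra \cite[\S 14.6]{Voi21}.
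\item[(F2)] For $Y$ as above and $A\in\Br(Y)$, the function $p\mapsto\inv_vA(p)$ is locally constant on $Y(k_v)$, and it is zero for almost all $v$ \cite[\S 8.2]{Poo17}.
\item[(F3)] Let $Q$ be a smooth conic over any field $k$, for instance $Q\simeq\P^1_k$, and let $[Q]\in\Br(k)$ be its class. The map $\Br(k)\to\Br(Q)$ is onto \cite[Lemma 2.1]{CTPS16}. The kernel of $\Br(k)\to\Br(k(Q))$ is $\{0,[Q]\}$ \cite[Theorem 5.4.1]{GS06}. Since $Q$ is geometrically simply connected, pull-back is an equivalence from finite \'etale $k$-schemes to finite \'etale $Q$-schemes \cite[IX.6.1]{SGA1}.
\item[(F4)] An irreducible polynomial of degree at least $2$ over a number field $k$ has a root in $k_v$ for infinitely many $v$, and has no root in $k_v$ for infinitely many $v$. This is Chebotarev's theorem, applied to the identity and to an element of the Galois group fixing no root. Such an element exists in every transitive group on at least two letters.
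\item[(F5)] A curve of genus at least $2$ over a number field has finitely many rational points \cite{Fal83}.
\end{enumerate}

\subsection{Ch\^atelet surface bundles}\label{bundles}
Let $B$ be a smooth, projective, geometrically integral variety over a field $k$. Take $a\in k^*$, a line bundle $\mathcal N$ on $B$, and a nonzero section $P$ of $\mathcal N^{\otimes2}$. As in \cite{Poo10}, the equation $y^2-az^2=P$ stands for the projective conic bundle over $B$ given by $y^2-az^2=Pw^2$ in $U\times\P^2$ over each open set $U$ on which $\mathcal N$ is trivialised.

A singular point of the total space satisfies $y=z=0$, $P=0$ and $dP=0$. So the total space is smooth whenever the subscheme $\{P=0\}$ of $B$ is smooth. It is then geometrically integral, because conics are geometrically connected.

For $B=\P^1$, $\mathcal N=\mathcal O(2)$ and $P$ a separable quartic, this is a \emph{Ch\^atelet surface}. Suppose that $B=C\times\P^1$ for a curve $C$, and that the generic fiber over $C$ is a Ch\^atelet surface. We then speak of a \emph{Ch\^atelet surface bundle} over $C$. These are the models used in \cite{Poo10} and \cite{HL21}. As in those papers, finitely many fibers may be singular.

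\subsection{Points on two surfaces}\label{two}
Given $a,b,c\in k^*$, let $Q$ be the conic $y^2-az^2=bw^2$, whose class is the quaternion class $(a,b)$. Consider the two conic bundles over $\P^1$
$$F_0:\ y^2-az^2=b(x^2-c)^2,\qquad F_\infty:\ y^2-az^2=b(x^4-a).$$

\begin{lem}\label{fibers}
Let $k'$ be a field containing $k$.
\begin{enumerate}
\item $F_\infty(k')\neq\varnothing$ if and only if $Q(k')\neq\varnothing$.
\item $F_0(k')\neq\varnothing$ if and only if $Q(k')\neq\varnothing$ or $c$ is a square in $k'$.
\end{enumerate}
\end{lem}

\begin{proof}
Both surfaces have $Q$ as their fiber at $x=\infty$, and $F_0$ contains the point $(x,y,z)=(\sqrt c,0,0)$. This proves sufficiency.

Suppose that $Q(k')=\varnothing$, so that $a$ is not a square in $k'$. For $x\in k'$, the element $x^4-a$ is a nonzero norm from $k'(\sqrt a)$, and so is $(x^2-c)^2$ unless $x^2=c$. Multiplying $b$ by a nonzero norm does not change the conic up to isomorphism. Hence the fibers over these values of $x$ have no $k'$-point.
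\end{proof}

\section{Proof of the main result}\label{proofsection}

\subsection{The degenerate fiber}
We first show that a variety containing a suitable $F_0$ has no \'etale Brauer--Manin obstruction, whatever the rest of its geometry.

\begin{prop}\label{key}
In the notation of \S\ref{two}, let $k$ be a number field. Assume that $c$ is not a square in $k$, but is a square in $k_v$ whenever $Q(k_v)=\varnothing$. Then $Y(\A_k)^{\et,\Br}\neq\varnothing$ for every proper $k$-variety $Y$ containing $F_0$.
\end{prop}

\begin{proof}
Put $M=k(\sqrt c)$. Let $M(Q)$ be the function field of $Q_M$, and let $\eta=(y_0:z_0:1)\in Q(M(Q))$ be the generic point. By a \emph{link} on a proper $k$-variety $Z$ we mean a triple of $k$-morphisms
$$q:Q\to Z,\qquad m:\Spec M\to Z,\qquad \ell:\P^1_{M(Q)}\to Z$$
such that $\ell(0)=q(\eta)$ and $\ell(\sqrt c)=m$ in $Z(M(Q))$.

There is a link on $F_0$, hence on $Y$. In the coordinates $(x,y,z)$ it is
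$$q(y:z:1)=(0,-cy,-cz),\qquad m=(\sqrt c,0,0),$$
$$\ell(x)=\bigl(x,\ (x^2-c)y_0,\ (x^2-c)z_0\bigr),$$
where $q$ and $\ell$ extend to the complete curves by properness.

For each place $v$, fix a point of $Q(k_v)$ if there is one, and a $k$-embedding $M\to k_v$ otherwise. This defines an adelic point $\xi$ of $Q\sqcup\Spec M$. A link on $Z$ sends $\xi$, through $q$ and $m$, to an adelic point $\xi_Z$ of $Z$. The two claims below show that $\xi_Y\in Y(\A_k)^{\et,\Br}$.

\smallskip
\emph{Claim 1. For any link on any $Z$, we have $\xi_Z\in Z(\A_k)^{\Br}$.}

Let $A\in\Br(Z)$. By (F3), the class $q^*A$ comes from some $A_0\in\Br(k)$, and $\ell^*A$ is constant. Evaluating $\ell^*A$ at $0$ and at $\sqrt c$, we see that $A_0$ and $m^*A$ have the same image in $\Br(M(Q))$. By (F3) over $M$, the class $m^*A$ is therefore the restriction to $M$ of some $A_1\in\{A_0,\,A_0+[Q]\}$.

The classes $A_0$ and $A_1$ agree over $k_v$ whenever $Q(k_v)\neq\varnothing$. So at every place $v$, the value of $A$ on $\xi_Z$ is the image of $A_1$ in $\Br(k_v)$. The invariants of these values add up to $0$ by (F1).

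\smallskip
\emph{Claim 2. If $Y'\to Y$ is a torsor under a finite $k$-group scheme, then the link on $Y$ lifts to a link on some twist of $Y'$.}

By (F3), the torsor $q^*Y'$ comes from a torsor over $k$, of class $[\tau]$ say. Then $q^*Y'^{\tau}$ has a section, so $q$ lifts to $q':Q\to Y'^{\tau}$.

By (F3) again, the cover $\ell^*Y'^{\tau}$ of $\P^1_{M(Q)}$ is constant. Its rational point $q'(\eta)$ above $0$ thus extends to a section. This gives a lift $\ell'$ of $\ell$ with $\ell'(0)=q'(\eta)$.

Finally, $\ell'(\sqrt c)$ is an $M(Q)$-point of the finite $M$-scheme $m^*Y'^{\tau}$. As $M$ is algebraically closed in $M(Q)$, it comes from an $M$-point $m'$. Then $(q',m',\ell')$ is the required link.
\end{proof}

\subsection{Proof of the main theorem}
Write $L=K(\theta)$. Let $\varphi\in K[t]$ be the monic minimal polynomial of $\theta$, of degree $n\geq2$. Using (F4), we fix
\begin{itemize}
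\item[-] a finite place $v_0$ of $K$ such that $\varphi$ has no root in $K_{v_0}$,
\item[-] a finite place $v_1$ of $K$ together with a $K$-embedding $L\subset K_{v_1}$.
\end{itemize}
Put $\varepsilon_{v_0}=1/2\in\mathbb{Q}/\mathbb{Z}$, and $\varepsilon_v=0$ for $v\neq v_0$.

\subsubsection{Construction of the curve $C$ and the function $\psi$}

\begin{prop}\label{curve}
There exist a hyperelliptic curve $C$ over $K$ of genus at least $2$, a class $\alpha\in\Br(C)$, a nonconstant morphism $\psi:C\to\P^1$, and a finite set $S\supset\{v_0,v_1\}$ of non-complex places of even cardinality, such that
\begin{enumerate}
\item $\psi$ is \'etale above $0$;
\item $\psi$ has a pole in $C(K)$, a zero in $C(L)$, and a zero in $C(K_v)$ for each $v\in S$;
\item for $v\notin S$, the class $\alpha$ vanishes at all points of $C(K_v)$;
\item for $v\in S$, we have $\inv_v\alpha(p)=\varepsilon_v$ at all zeros $p\in C(K_v)$ of $\psi$.
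\end{enumerate}
\end{prop}

\begin{proof}
By (F1), choose $d,e\in K^*$ with $\inv_{v_0}(d,e)=1/2$. For $\mu\in K$ put
$$f_\mu=\varphi^2+\mu\varphi+1.$$
These polynomials are monic of degree $2n$. They are congruent to $1$ modulo $\varphi$ and differ by constant multiples of $\varphi$, so they are pairwise coprime. Moreover $f_\mu$ is separable unless $-\mu$ is one of the finitely many branch points of the rational function $\varphi+1/\varphi$. As $\varphi(0)\neq0$, the map $\mu\mapsto f_\mu(0)$ is a bijection of $K$. We can therefore pick two distinct separable members $f,g$ of the family with $f(0),g(0)\in eK^{*2}$.

Let $C$ be the smooth projective curve with affine equation
$$s^2=f(t)g(t).$$
It has genus $2n-1\geq3$ and two $K$-points above $t=\infty$. On $C$, the zeros of $f$ have order $2$ and its poles have order $2n$. So the quaternion class $\alpha=(d,f)$ has no residues, and it lies in $\Br(C)$ \cite[Theorem 6.8.3]{Poo17}. By (F2), some finite set $S$ of non-complex places satisfies (3). We enlarge it so that it contains $v_0,v_1$ and has even cardinality.

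By weak approximation, take $t_0\in K$ so small at $v_0$, and so large at the other places of $S$, that
$$f(t_0),g(t_0)\in eK_{v_0}^{*2}\qquad\text{and}\qquad f(t_0),g(t_0)\in K_v^{*2}\ \text{ for }v\in S\setminus\{v_0\}.$$
The second condition can be met because $f$ and $g$ are monic of even degree. Put
$$\psi=(t-t_0)\varphi(t).$$

This polynomial is separable and prime to $fg$, which gives (1). The points above $t=\infty$ are poles of $\psi$. The point $(t,s)=(\theta,1)$ is a zero, and so are the points above $t_0$, which are defined over $K_v$ for each $v\in S$. This gives (2).

Finally, let $v\in S$ and let $p\in C(K_v)$ be a zero of $\psi$. If $t(p)=t_0$, then $\alpha(p)=(d,f(t_0))$ has invariant $\varepsilon_v$ by the choice of $t_0$. Otherwise $t(p)$ is a root of $\varphi$ in $K_v$. In that case $v\neq v_0$ and $\alpha(p)=(d,1)=0$. This gives (4).
\end{proof}

\subsubsection{Construction of the bundle $V\to\P^1$}
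By (F1), choose $a,b\in K^*$ such that the conic $Q:y^2-az^2=bw^2$ satisfies
$$Q(K_v)=\varnothing\iff v\in S.$$
Then $a$ is not a square in $K$, and $Q(L)=\varnothing$ because $L\subset K_{v_1}$.

By (F4), the field $L$ also embeds in $K_{v_2}$ for some finite place $v_2\notin S$. Choose $c\in K^*$ which is a square in $K_v$ for all $v\in S$ and a non-square in $K_{v_2}$. Then $c$ is not a square in $L$. After multiplying $c$ by a square, we may assume that $4c^2\notin\{-a,3a\}$.

Let $V$ be the conic bundle over $\P^1\times\P^1$, with coordinates $(u,x)$ and $\mathcal N=\mathcal O(1,2)$, given by
$$y^2-az^2=b\bigl((x^2-c)^2+(u^2+u)(x^4-a)\bigr).$$
The projection $u:V\to\P^1$ has fiber $F_0$ at $0$ and fiber $F_\infty$ at $\infty$. For $\lambda\in K^*$, let $X_\lambda\to C$ be its pull-back along $\lambda\psi:C\to\P^1$.

\begin{lem}\label{smooth}
For all but finitely many $\lambda\in K^*$, the variety $X_\lambda$ is a smooth, projective, geometrically integral Ch\^atelet surface bundle over $C$.
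\end{lem}

\begin{proof}
Consider the morphisms
$$r=(\lambda\psi)^2+\lambda\psi:C\to\P^1,\qquad \rho=\frac{(x^2-c)^2}{a-x^4}:\P^1\to\P^1.$$
The second has degree $4$, since $a\neq c^2$. The variety $X_\lambda$ is a conic bundle $y^2-az^2=P$ over $C\times\P^1$, and the curve $\{P=0\}$ is the fiber product of $r$ and $\rho$. As $r$ is nonconstant, $P$ is a separable quartic over $K(C)$. By \S\ref{bundles}, it remains to see that the fiber product is smooth. This holds if $r$ and $\rho$ have no common branch point, for then it is \'etale over $C$ or over $\P^1$ at each of its points.

The fibers of $\rho$ at $\infty$ and $-1/4$ are cut out by
$$x^4-a\qquad\text{and}\qquad 3x^4-8cx^2+4c^2+a.$$
Both quartics are separable, the second because $4c^2\notin\{-a,3a\}$. So $\rho$ is not branched at $\infty$ or $-1/4$, which are the branch points of $u\mapsto u^2+u$.

Any other branch point of $r$ has the form $(\lambda\beta)^2+\lambda\beta$, where $\beta\in\overline K$ is a branch point of $\psi$. There are finitely many such $\beta$, and all are nonzero by Proposition \ref{curve}(1). Hence only finitely many $\lambda$ make one of these values a branch point of $\rho$.
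\end{proof}

\subsubsection{Construction of $X\to C$ and conclusion}
Let $v\in S$. Lemma \ref{fibers} gives $F_\infty(K_v)=\varnothing$, so the image of the compact space $V(K_v)$ in $\P^1(K_v)$ avoids $\infty$. Hence there is $R>0$ such that $|u|_v\leq R$ on $V(K_v)$ for all $v\in S$.

For $v\in S$, define the set $W_v\subset C(K_v)$ of unwanted points to consist of
\begin{itemize}
\item[-] the points $p$ with $\inv_v\alpha(p)\neq\varepsilon_v$,
\item[-] and also, when $v=v_1$, the points of $C(L)$ that are not zeros of $\psi$.
\end{itemize}
The first part is closed by (F2) and the second is finite by (F5), so $W_v$ is compact. By Proposition \ref{curve}(4), it contains no zero of $\psi$. Hence there is $\delta>0$ such that $|\psi|_v\geq\delta$ on $W_v$ for all $v\in S$, where $|\infty|_v=+\infty$.

By weak approximation, infinitely many $\lambda\in K^*$ satisfy $|\lambda|_v>R/\delta$ for all $v\in S$. Choose one to which Lemma \ref{smooth} applies, and put $X=X_\lambda$. Since $|\lambda\psi|_v>R$ on $W_v$, we obtain:
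\begin{equation}\label{avoid}
\text{for $v\in S$, no point of $X(K_v)$ lies above $W_v$.}
\end{equation}

\smallskip
\noindent\textbf{Arithmetic over $L$.}
By \eqref{avoid} for $v=v_1$, a point of $X(L)$ would lie above a zero of $\psi$, and so would give a point of $F_0(L)$. But $Q(L)=\varnothing$ and $c$ is not a square in $L$, so $F_0(L)=\varnothing$ by Lemma \ref{fibers}. Thus $X(L)=\varnothing$.

Since $\psi$ has a zero in $C(L)$, the variety $X_L$ contains $(F_0)_L$ as a fiber. A place of $L$ at which $Q$ has no local point lies above $S$, so $c$ is a square in the corresponding completion. Proposition \ref{key}, with $k=L$, gives $X_L(\A_L)^{\et,\Br}\neq\varnothing$.

\smallskip
\noindent\textbf{Arithmetic over $K$.}
We apply Proposition \ref{curve}(2) and Lemma \ref{fibers}. If $v\notin S$, the fiber $F_\infty$ above a $K$-rational pole of $\psi$ has a $K_v$-point, because $Q$ has one. If $v\in S$, the fiber $(F_0)_{K_v}$ above a $K_v$-rational zero of $\psi$ has a $K_v$-point, because $c$ is a square in $K_v$. Thus $X(\A_K)\neq\varnothing$.

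Take any adelic point of $X$, and let $(p_v)$ be its image in $C(\A_K)$. Then $\inv_v\alpha(p_v)=\varepsilon_v$ for every $v$. This follows from \eqref{avoid} if $v\in S$, and from Proposition \ref{curve}(3) otherwise. Therefore
$$\sum_v\inv_v\alpha(p_v)=\frac12,$$
and the adelic point is not orthogonal to the pull-back of $\alpha$ to $X$. Thus $X(\A_K)^{\Br}$ is empty, and so are its subsets $X(\A_K)^{\et,\Br}$ and $X(K)$. This proves Theorem \ref{main}. \qed

\section{Further discussion}\label{further}

A class of order $2$ suffices here, whatever the parity of $[L:K]$. If $v_0$ were split completely in $L$, its invariant $1/2$ would be counted $[L:K]$ times over $L$; this is the source of the parity condition in \cite{Wu20}. We have instead chosen $v_0$ so that every completion of $L$ above it is strictly larger than $K_{v_0}$. The point $(\theta,1)$, at which $\alpha$ vanishes, then gives no point of $C(K_{v_0})$ and escapes the constraint \eqref{avoid}. The existence of such a place is the essential use of the hypothesis $L\neq K$.

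As in \cite{HL21}, the proof relies on Faltings' theorem. It is used once, to bound $|\psi|_{v_1}$ from below on the points of $C(L)$ that are not zeros of $\psi$. The set $C(L)$ therefore affects only the size of $\lambda$, for which the proof gives no effective bound. The curve $C$, the class $\alpha$ and the pencil $V$ are all written down without knowing $C(L)$.

\end{document}
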